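\documentclass[12pt,reqno]{amsart}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\m}{\mathfrak m}
\newcommand{\one}{\mathbf 1}

\begin{document}
\title[Khinchin sequences of slow growth]{$L^p$-Khinchin sequences of slow growth and an exact transference principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Distinct positive integers $\lambda_1,\lambda_2,\ldots$ form an $L^p$-Khinchin sequence when the averages $\frac1N\sum_{n\le N}f(\lambda_nx)$ tend to $\int f$ almost everywhere for each $f\in L^p(\T)$. Fan, Fan and Li proved a transference principle for $p=\infty$ and deduced that an increasing $L^\infty$-Khinchin sequence satisfies $\lambda_n\ge\exp(n^\eta)$ for some $\eta>0$ and all large $n$. We find the optimal growth bound without the monotonicity hypothesis. For every $\varepsilon>0$ there is an $L^1$-Khinchin permutation of the positive integers with $\lambda_n\le n^{1+\varepsilon}$, whereas every sequence with $\lambda_n\le n^{1+o(1)}$ is strongly sweeping out. The monotone and the general obstructions follow from one inequality, which is also sharp for intermediate degrees of disorder. The transference principle is strengthened to an identity that measures the size of the divergence.
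\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and main results}

Let $\m$ be Lebesgue measure on $\T=\R/\Z$. Throughout, $\Lambda=(\lambda_n)_{n\ge1}$ is a sequence of distinct positive integers, listed in any order. In the terminology of \cite{FFQQ,FFL}, it is an \emph{$L^p$-Khinchin sequence} if, for each $f\in L^p(\T)$,
\[
\Lambda_Nf(x):=\frac1N\sum_{n\le N}f(\lambda_nx)\longrightarrow\int_\T f\,d\m
\qquad\text{for $\m$-a.e. }x.
\]

Khinchin \cite{Kh} conjectured this convergence for $\lambda_n=n$ and indicator functions $f$, and Marstrand \cite{Ma} found a counterexample. In the positive direction, Nair \cite{Na} showed that a finitely generated multiplicative semigroup, listed increasingly, is $L^1$-Khinchin. Quas and Wierdl \cite{QW} proved that the only semigroups with this property are those contained in a finitely generated one. Guo and Zhang \cite{GZ} showed that $(2^n+1)$ is not $L^\infty$-Khinchin.

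Recently Fan, Fan and Li \cite[Theorem 1.1]{FFL} characterized $L^\infty$-Khinchin sequences by a transference principle for actions of $(\N,\cdot)$. They deduced \cite[Theorem 1.2]{FFL} that a \emph{strictly increasing} $L^\infty$-Khinchin sequence satisfies
\begin{equation}\label{eq:FFL}
\lambda_n\ge\exp(n^\eta)\qquad\text{for some $\eta>0$ and all large $n$.}
\end{equation}
Nair's examples show that $\eta$ can be arbitrarily small. Monotonicity is not part of the definition, however, so one may ask how slowly a general Khinchin sequence can grow. Inserting the missing integers sparsely into Nair's examples gives Khinchin permutations of $\N$, but most of their terms still satisfy \eqref{eq:FFL}. We know of no slower example in the literature. The present paper answers this question and sharpens both theorems of Fan, Fan and Li.

\emph{Notation and Convention.} Put $\lambda_N^*=\max_{n\le N}\lambda_n$, so that $\lambda_N^*\ge N$. An \emph{action} is a family $\gamma=(\gamma^a)_{a\in\N}$ of measure-preserving maps of a probability space $(Y,\sigma)$ with $\gamma^1=\mathrm{id}$ and $\gamma^{ab}=\gamma^a\gamma^b$. It is \emph{free} if $\gamma^ay\ne\gamma^by$ a.e. whenever $a\ne b$. We write
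\begin{gather*}
\Lambda_N^\gamma g=\frac1N\sum_{n\le N}g\circ\gamma^{\lambda_n},\qquad
\Lambda^{\gamma,*}g=\sup_{N\ge1}|\Lambda_N^\gamma g|,\\
\mathcal D_\delta(\Lambda^{\gamma,*})=\sup\{\|\Lambda^{\gamma,*}g\|_1:\ \|g\|_\infty\le1,\ \|g\|_1<\delta\}.
\end{gather*}
Let $\bar g$ be the conditional expectation of $g$ on the sets that are invariant, modulo null sets, under all $\gamma^a$. We call $\Lambda$ \emph{universally good} for a class of functions if $\Lambda^\gamma_Ng\to\bar g$ a.e. for every action and every $g$ in the class. The \emph{Khinchin action} $x\mapsto ax$ on $\T$ is free and ergodic, so a sequence that is universally good for $L^p$ is $L^p$-Khinchin. We call $\Lambda$ \emph{strongly sweeping out} if there are sets $E\subset\T$ of arbitrarily small measure with $\limsup_N\Lambda_N\one_E=1$ and $\liminf_N\Lambda_N\one_E=0$ a.e. An integer is \emph{$y$-smooth} if it has no prime factor greater than $y$.

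Our main result is the following.

\begin{theorem}\label{thm:main}
\leavevmode
\begin{enumerate}
\item[\textup{(i)}] Unless $\Lambda$ is strongly sweeping out, it satisfies
\begin{equation}\label{eq:two}
\limsup_{N\to\infty}\frac{\log\lambda^*_N}{\log N}>1
\qquad\text{and}\qquad
\lim_{N\to\infty}\frac{\lambda_N^*}{N}=\infty .
\end{equation}
In particular, \eqref{eq:two} holds for every $L^\infty$-Khinchin sequence.
\item[\textup{(ii)}] For every $\varepsilon>0$ there is a permutation $\Lambda$ of $\N$ which is universally good for $L^1$, hence $L^1$-Khinchin, and satisfies
\[
\frac n{(\log n)^2}\le\lambda_n\le n^{1+\varepsilon}\qquad\text{for all large }n.
\]
\item[\textup{(iii)}] Let $\varepsilon>0$ and $w(N)\to\infty$. There is an $L^\infty$-Khinchin permutation of $\N$ with $\lambda_n\le n^{1+\varepsilon}$ for all large $n$ and $\lambda_N^*\le Nw(N)$ for infinitely many $N$.
\end{enumerate}
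\end{theorem}

Thus both conditions in \eqref{eq:two} are optimal. Khinchin's conjecture becomes true, even in $L^1$, after the integers are reordered within the range $n^{1\pm\varepsilon}$, and no reordering within $n^{1+o(1)}$ achieves this even for indicator functions. Part (ii) also applies to the actions $\gamma^a=S^{\Omega(a)}$, where $\Omega$ counts prime factors with multiplicity. For these, Loyd \cite{Lo} proved that pointwise convergence fails in the natural order.

The negative results use an exact form of transference. For $0<\theta<1$ let
\[
C_\Lambda(\theta)=\sup_{\gamma,E}\frac{\sigma\{\Lambda^{\gamma,*}\one_E>\theta\}}{\sigma(E)},
\qquad
\tau(\Lambda)=\sup\bigl(\{0\}\cup\{\theta:C_\Lambda(\theta)=\infty\}\bigr),
\]
where the first supremum is over all actions and all sets of positive measure.

\begin{theorem}\label{thm:transfer}
Let $\alpha$ be a free action on an atomless standard probability space $(X,\mu)$.
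\begin{enumerate}
\item[\textup{(i)}] For every $\delta>0$ we have $\sup_\gamma\mathcal D_\delta(\Lambda^{\gamma,*})=\mathcal D_\delta(\Lambda^{\alpha,*})$.
\item[\textup{(ii)}] This common value tends to $\tau(\Lambda)$ as $\delta\to0$.
\item[\textup{(iii)}] For a residual family of measurable sets $E$, in the metric $\mu(E\triangle E')$,
\[
\limsup_{N\to\infty}\Lambda_N^\alpha\one_E\ge\tau(\Lambda),\qquad
\liminf_{N\to\infty}\Lambda_N^\alpha\one_E\le1-\tau(\Lambda)\qquad\text{a.e.}
\]
\end{enumerate}
\end{theorem}

By \cite[Theorem 2.2]{FFQQ} (see also \cite[Theorem 2.2]{FFL}), $\Lambda$ is $L^\infty$-Khinchin exactly when $\mathcal D_\delta\to0$ for the Khinchin action. So $\Lambda$ is $L^\infty$-Khinchin if and only if $\tau(\Lambda)=0$, and Theorem \ref{thm:transfer} contains \cite[Theorem 1.1]{FFL}. Likewise, $\Lambda$ is strongly sweeping out if and only if $\tau(\Lambda)=1$. The proof uses standard tools: the towers of \cite{AC}, employed as in \cite{FFL} in the spirit of Conze \cite{Co}, and the category argument of del Junco and Rosenblatt \cite{dJR} (see also \cite{Six}).

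The bound \eqref{eq:FFL} and the first condition in \eqref{eq:two} have a common source. Call an interval $I\subset[1,\infty)$ a \emph{$\theta$-layer} of $\Lambda$ if, for some $N$, more than $\theta N$ of the terms $\lambda_1,\ldots,\lambda_N$ lie in $I$. Let $\mathcal N_\theta(x)$ be the largest number of pairwise disjoint $\theta$-layers contained in $[1,x]$.

\begin{theorem}\label{thm:layers}
If $C_\Lambda(\theta)<\infty$, then
\[
\mathcal N_\theta(x)\le3C_\Lambda(\theta)\log_2\log x+O(1)\qquad(x\to\infty).
\]
In particular, every $L^\infty$-Khinchin sequence has $\mathcal N_\theta(x)=O(\log\log x)$ for each $\theta$.
\end{theorem}

Given integers $1\le N_1\le N_2\le\cdots$, we say that $\Lambda$ \emph{increases by blocks} if $\lambda_m<\lambda_n$ whenever $m\le N_k<n$ for some $k$. Inside a block $(N_k,N_{k+1}]$ the order is arbitrary.

\begin{corollary}\label{cor:blocks}
Suppose that $N_{k+1}\ge2N_k$ for all large $k$, that $\Lambda$ increases by blocks, and that
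\[
\liminf_{k\to\infty}\frac{\log\log\lambda^*_{N_k}}k=0.
\]
Then $\Lambda$ is strongly sweeping out. In particular, a strictly increasing sequence for which \eqref{eq:FFL} fails is strongly sweeping out.
\end{corollary}

The last assertion improves \cite[Theorem 1.2]{FFL}, which gives divergence on a set of positive measure. The next theorem is a converse to the corollary. The class $L\log\log L$ consists of the $g$ with $\int|g|\log\log(e^e+|g|)<\infty$, and it contains $L^p$ for all $p>1$.

\begin{theorem}\label{thm:realize}
Let $q>1$ and $0<\delta<1$. Suppose that, for all large $k$,
\[
2N_k\le N_{k+1}\le N_k^2,\qquad \log N_{k+1}\le(1-\delta)q^k .
\]
Then there is a sequence $\Lambda$ which increases by blocks, is universally good for $L\log\log L$, and satisfies, for all large $k$,
\[
q^k\le\log\lambda_n<q^{k+1}\qquad(N_k<n\le N_{k+1}).
\]
If in addition $N_{k+1}/N_k\ge(\log N_k)^c$ for some $c>0$ and all large $k$, then $\Lambda$ can be taken universally good for $L^1$.
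\end{theorem}

When $2N_k\le N_{k+1}\le N_k^2$ and $\log\log N_k=o(k)$, every $q>1$ is allowed, so the value $0$ in Corollary \ref{cor:blocks} cannot be replaced by any positive number. For example, for $N_k=\lfloor\exp(k^a)\rfloor$ with $a\ge1$, the critical size of $\log\log\lambda_n$ is $(\log n)^{1/a}$. We do not know whether $L^1$ can be reached in Theorem \ref{thm:realize} without the extra hypothesis, or in Theorem \ref{thm:main}(iii).

The key to the constructions is Lemma \ref{lem:absorb}. It says that \emph{arbitrary} random integers of size at most $\exp(q^k)$ satisfy a weak $(1,1)$ maximal inequality once they are multiplied by suitable random factors of size at most $\exp(\eta q^k)$, where $\eta>0$ is as small as we wish. The lemma combines two older ideas: Brunel's domination by the means of a single Markov operator \cite{Br}, and mixtures in which one rare step meets many frequent ones, as in Kaimanovich and Vershik \cite{KV}. That later averages should absorb earlier ones is also the principle behind the block sequences of Bellow and Losert \cite{BL}. We pass from measures to sequences by random sampling, following Bourgain \cite{Bo}. The endpoint is reached by splitting a function according to height, as in \cite{STW,QW,LaV,Ch}.

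Section \ref{sec:transfer} treats transference and Section \ref{sec:obstruct} the obstructions. Section \ref{sec:tools} contains the lemmas for the constructions, which are carried out in Sections \ref{sec:realize} and \ref{sec:perm}.

\section{Exact transference principle}\label{sec:transfer}

\subsection{Copying finite configurations}
Write $Q_L=\{0,\ldots,L-1\}^d$. Avila and Candela \cite[Theorem 1.2]{AC} proved the following. For a free measure-preserving action $\alpha$ of $\N_0^d$ on an atomless standard probability space, any $L\ge1$ and any $\varepsilon>0$, there is a set $B$ whose preimages $(\alpha^{\mathbf r})^{-1}B$, $\mathbf r\in Q_L$, are disjoint and cover measure greater than $1-\varepsilon$.

\begin{lemma}\label{lem:copy}
Let $\alpha$ be as in Theorem \ref{thm:transfer} and let $\gamma$ be any action on $(Y,\sigma)$. Let $g$ be a measurable map from $Y$ to a finite set $V$, let $F\subset\N$ be finite, and let $\varepsilon>0$. There is a measurable $f:X\to V$ such that the laws of $(f\circ\alpha^a)_{a\in F}$ and $(g\circ\gamma^a)_{a\in F}$ differ by at most $\varepsilon$ on every subset of $V^F$.
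\end{lemma}

\begin{proof}
Restrict both actions to a semigroup generated by finitely many primes and containing $F$. Identify it with $\N_0^d$, and choose $R$ with $F\subset Q_R$. Take $L>R$ with $(1-R/L)^d>1-\varepsilon/2$, and a base $B$ as above with error $\varepsilon/2$. Since $\mu$ is atomless, there is a map $\psi:B\to V^{Q_L}$ whose law under the normalized measure on $B$ is that of $(g\circ\gamma^{\mathbf r})_{\mathbf r\in Q_L}$.

Put $\mathbf p=(L-1,\ldots,L-1)$ and $B_{\mathbf r}=(\alpha^{\mathbf p-\mathbf r})^{-1}B$. Define $f(x)=\psi(\alpha^{\mathbf p-\mathbf r}x)_{\mathbf r}$ for $x\in B_{\mathbf r}$, $\mathbf r\in Q_L$, and let $f$ be constant elsewhere. If $\mathbf r\in Q_{L-R}$, $x\in B_{\mathbf r}$ and $\mathbf a\in F$, then $\alpha^{\mathbf a}x\in B_{\mathbf r+\mathbf a}$ and
\[
f(\alpha^{\mathbf a}x)=\psi(\alpha^{\mathbf p-\mathbf r}x)_{\mathbf r+\mathbf a}.
\]
Hence, conditionally on $B_{\mathbf r}$, the vector $(f\circ\alpha^{\mathbf a})_{\mathbf a\in F}$ has the law of $(g\circ\gamma^{\mathbf r+\mathbf a})_{\mathbf a\in F}$. By invariance of $\sigma$, this is the law of $(g\circ\gamma^{\mathbf a})_{\mathbf a\in F}$. These levels $B_{\mathbf r}$ cover measure greater than $1-\varepsilon$.
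\end{proof}

\subsection{Proof of Theorem \ref{thm:transfer}: Equality of moduli and sweeping out}

\begin{proof}
Write $\tau=\tau(\Lambda)$.

\emph{Proof of \textup{(i)}.} Take an action $\gamma$ and $g$ with $\|g\|_\infty\le1$ and $\|g\|_1<\delta$. By uniform approximation we may assume that $g$ takes finitely many values. Apply Lemma \ref{lem:copy} with $F=\{1,\lambda_1,\ldots,\lambda_K\}$ and $\varepsilon<\delta-\|g\|_1$. We obtain $f$ with $\|f\|_\infty\le1$, $\|f\|_1<\delta$ and
\[
\|\Lambda^{\alpha,*}f\|_1\ge\Bigl\|\max_{N\le K}|\Lambda_N^\gamma g|\Bigr\|_1-\varepsilon .
\]
Letting $\varepsilon\to0$ and $K\to\infty$ gives one inequality. The other is trivial.

\emph{Proof of \textup{(iii)}.} We may assume $\tau>0$. We claim that, for $0<\theta<\tau$, $K\ge1$ and $\varepsilon>0$, there is $F\subset X$ with
\begin{equation}\label{eq:small}
\mu(F)<\varepsilon,\qquad\mu\Bigl\{\sup_{N\ge K}\Lambda_N^\alpha\one_F>\theta\Bigr\}>1-\varepsilon .
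\end{equation}
Let $L\ge1$. Since $C_\Lambda$ is nonincreasing, $C_\Lambda(\theta)=\infty$. So there are $\gamma$, $E$ and $K'$ with
\[
b:=\sigma\Bigl\{\max_{N\le K'}\Lambda^\gamma_N\one_E>\theta\Bigr\}>L^2\sigma(E).
\]
Consider the diagonal action on $Y^m$, where $m=\lceil L/b\rceil$. The set $E'$ of points having some coordinate in $E$ has measure at most $m\sigma(E)\le2/L$. Outside a set of measure $(1-b)^m\le e^{-L}$, one of the first $K'$ averages of $\one_{E'}$ exceeds $\theta$. Outside a further set of measure at most $2K/L$, the averages with $N<K$ vanish. Taking $L$ large and applying Lemma \ref{lem:copy} proves \eqref{eq:small}.

For integers $K>1/\tau$, let $\mathcal U_K$ be the family of sets $E\subset X$ with
\[
\mu\Bigl\{\sup_{N\ge K}\Lambda_N^\alpha\one_E>\tau-1/K\Bigr\}>1-1/K .
\]
It is open, because membership is witnessed by finitely many averages. It is dense, because we may add to any set a set $F$ as in \eqref{eq:small}. Every $E\in\bigcap_K\mathcal U_K$ has $\limsup_N\Lambda^\alpha_N\one_E\ge\tau$ a.e. Complementation is an isometry of the measure algebra, so the sets $E$ for which both $E$ and $X\setminus E$ lie in $\bigcap_K\mathcal U_K$ form a residual family.

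\emph{Proof of \textup{(ii)}.} A residual family contains sets of arbitrarily small measure, so (iii) gives $\mathcal D_\delta(\Lambda^{\alpha,*})\ge\tau$. If $\tau=1$ we are done. Otherwise let $\tau<\theta<1$, $\|f\|_\infty\le1$ and $\|f\|_1<\delta$. The set $E=\{|f|>\sqrt\delta\}$ has measure at most $\sqrt\delta$, and $|f|\le\sqrt\delta+\one_E$. Thus $\|\Lambda^{\alpha,*}f\|_1\le\sqrt\delta+\theta+C_\Lambda(\theta)\sqrt\delta$. Let $\delta\to0$ and then $\theta\to\tau$.
\end{proof}

\section{Obstructions to slow growth}\label{sec:obstruct}

\subsection{Proof of Theorem \ref{thm:layers}: Counting layers}
The following lemma is a quantitative form of \cite[Theorem 1.3]{FFL}. The use of homomorphisms comes from \cite{QW}, and the dyadic pigeonholing after the lemma is taken from \cite{FFL}.

\begin{lemma}\label{lem:conc}
Let $\ell:(\N,\cdot)\to(\R,+)$ be a homomorphism, let $h>0$, and let $u_1,\ldots,u_K$ be real numbers at mutual distances at least $h$. Suppose that for each $i$ there is $N$ such that $\ell(\lambda_n)\in[u_i,u_i+2h]$ for more than $\theta N$ indices $n\le N$. Then $K\le3C_\Lambda(\theta)$.
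\end{lemma}

\begin{proof}
Let $\gamma^ay=y+\ell(a)$ on $\R/P\Z$, and let $E=[0,3h]$. For large $P$, the $K$ arcs $[-u_i,-u_i+h)$ are disjoint. On each of them $\Lambda^{\gamma,*}\one_E>\theta$. Hence $Kh\le3h\,C_\Lambda(\theta)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:layers}]
We use the lemma with $\ell=\log$. By the \emph{width} of an interval we mean the length of its image under $\log$. The $\theta$-layers of width at most $2$ all lie in some fixed interval $[1,x_0]$, since otherwise the lemma with $h=1$ would apply for every $K$. Each layer contains an integer, so a disjoint family has at most $x_0$ such members.

Every other layer in $[1,x]$ has width in $(2^j,2^{j+1}]$ for some $1\le j<\log_2\log x$. For fixed $j$, the lemma with $h=2^j$ shows that a disjoint family has at most $3C_\Lambda(\theta)$ such members. Summing over $j$ gives the theorem.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:blocks}]
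Fix $\theta<1$ and $r$ with $1-2^{-r}>\theta$. Put $x_k=\lambda^*_{N_k}$. The interval $(x_{k-r},x_k]$ contains $\lambda_n$ for $N_{k-r}<n\le N_k$, so it is a $\theta$-layer for large $k$. Hence $\mathcal N_\theta(x_k)\ge k/r-O(1)$, and Theorem \ref{thm:layers} forces $C_\Lambda(\theta)=\infty$. Thus $\tau(\Lambda)=1$. For the last assertion take $N_k=2^k$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}(i): Necessary growth in any order}

\begin{proof}
Fix $0<\theta<1$. It suffices to show that $C_\Lambda(\theta)=\infty$ if either condition in \eqref{eq:two} fails.

Suppose first that $\lambda^*_N\le N^{1+o(1)}$, and let $0<\delta<1/2$. For large $N$, all but at most $N^{1-\delta}$ of the distinct integers $\lambda_1,\ldots,\lambda_N$ lie in $(N^{1-\delta},N^{1+\delta}]$, so this interval is a $\theta$-layer. The layers obtained from $N=\lceil\exp((1+5\delta)^j)\rceil$ are disjoint for large $j$. Therefore
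\[
\liminf_{x\to\infty}\frac{\mathcal N_\theta(x)}{\log\log x}\ge\frac1{\log(1+5\delta)} .
\]
As $\delta$ is arbitrary, Theorem \ref{thm:layers} gives $C_\Lambda(\theta)=\infty$.

Suppose next that $\lambda_N^*\le BN$ for infinitely many $N$. As in \cite{Lo,CD}, we use the concentration of the number of prime factors. For a set $\mathcal P$ of primes not exceeding $x$, let $\Omega_{\mathcal P}(a)$ count the prime factors of $a$ in $\mathcal P$ with multiplicity, and let $S(\mathcal P)=\sum_{p\in\mathcal P}1/p$. The Tur\'an--Kubilius inequality \cite[Chapter III.3]{Te} gives an absolute constant $c_0$ such that
\[
\sum_{a\le x}\bigl(\Omega_{\mathcal P}(a)-S(\mathcal P)\bigr)^2\le c_0x\bigl(S(\mathcal P)+1\bigr).
\]
Fix $K$ and a large $S\ge1$. Put $x_0=1$. Choose successively $x_i=Bn_i$, $1\le i\le K$, such that $\lambda^*_{n_i}\le x_i$ and the set $\mathcal P_i$ of primes in $(x_{i-1},x_i]$ has $S(\mathcal P_i)\ge S$. Let $\ell=\sum_{j\le K}\Omega_{\mathcal P_j}/S(\mathcal P_j)$. Only the terms $j\le i$ contribute to $\ell(a)$ when $a\le x_i$. By Minkowski's inequality,
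\[
\sum_{a\le x_i}(\ell(a)-i)^2\le\frac{2c_0K^2Bn_i}S<(1-\theta)n_i
\]
if $S$ is large enough. So $|\ell(\lambda_n)-i|\le1$ for more than $\theta n_i$ indices $n\le n_i$. Lemma \ref{lem:conc} with $h=1$ gives $3C_\Lambda(\theta)\ge K$, and $K$ is arbitrary.
\end{proof}

\section{Maximal inequalities and random sampling}\label{sec:tools}

Let $[a]$ be the unit mass at $a\in\N$, and let $*$ denote multiplicative convolution of measures on $\N$. Given an action, put $T_ag=g\circ\gamma^a$ and $T_\nu=\sum_a\nu(a)T_a$. For a probability measure $\nu$ let
\[
H_\nu g=\sup_{m\ge1}\frac1m\sum_{j=0}^{m-1}T_\nu^j|g| .
\]
The operator $T_\nu$ is a positive contraction of $L^1$ and of $L^\infty$. Hopf's maximal theorem \cite[\S1.6]{Kr} therefore gives
\begin{equation}\label{eq:hopf}
\sigma\{H_\nu g>t\}\le\|g\|_1/t,\qquad\|H_\nu g\|_2\le2\|g\|_2 .
\end{equation}

Let $\mathcal G$ be the span of the invariant functions in $L^2$ and of the functions $\varphi-T_p\varphi$, with $\varphi$ bounded and $p$ prime. It is dense in $L^2$. Indeed, a function orthogonal to all $\varphi-T_p\varphi$ is fixed by the adjoint of the isometry $T_p$, hence by $T_p$.

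Let $U_{r,R}$ be the uniform measure on the integers $\prod_{p\le r}p^{e_p}$ with $0\le e_p<R$. For every probability measure $\nu$,
\begin{equation}\label{eq:box}
\|T_{\nu*U_{r,R}}(\varphi-T_p\varphi)\|_\infty\le2\|\varphi\|_\infty/R\qquad(p\le r).
\end{equation}

\subsection{Absorption by small factors}

\begin{lemma}\label{lem:absorb}
Let $q>1$ and $0<\eta\le\infty$. Let $\kappa_1,\kappa_2,\ldots$ be finitely supported probability measures on $\N$. If $\eta<\infty$, assume that $\kappa_k$ is supported in $[1,\exp(q^{k+1})]$. Then there are finitely supported probability measures $\beta_k$, a probability measure $\nu$ and a constant $C$ with the following properties.
\begin{enumerate}
\item[\textup{(a)}] The measure $\beta_k$ depends only on $q,\eta,\kappa_1,\ldots,\kappa_{k-1}$. Each point of its support is at most $\exp(\eta q^k)$ and is a product, possibly empty, of points of the supports of $\kappa_1,\ldots,\kappa_{k-1}$.
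\item[\textup{(b)}] For every action and every $g\in L^1$ we have $\sup_kT_{\kappa_k*\beta_k}|g|\le CH_\nu g$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $c_j=(\sqrt q-1)q^{-j/2}$, so that $\sum_{j\ge1}c_j=1$. Let
\[
\nu=\sum_{j\ge1}c_j\kappa_j,\qquad\nu_k=\sum_{j<k}c_j\kappa_j .
\]
The mass of $\nu_k$ is $1-q^{(1-k)/2}$. If $\eta<\infty$, we also have
\[
\int\log a\,d\nu_k(a)\le\sum_{j<k}c_jq^{j+1}\le q^{1+k/2}.
\]
Let $\nu_{k,s}$ be the restriction of $\nu_k^{*s}$ to the integers $a\le\exp(\eta q^k)$, where $\nu_k^{*0}=[1]$. The inequalities of Bernoulli and Markov show that its mass satisfies
\[
\|\nu_{k,s}\|\ge1-sq^{1-k/2}(1+1/\eta).
\]
Put $b=1/(2q(1+1/\eta))$ and $m=\lceil bq^{k/2}\rceil$. Then $\|\nu_{k,s}\|\ge1/2$ for $0\le s<m$. Define
\[
\beta_k=\frac1Z\sum_{s=0}^{m-1}(s+1)\nu_{k,s},\qquad
Z=\sum_{s=0}^{m-1}(s+1)\|\nu_{k,s}\|\ge\frac{m(m+1)}4 .
\]
Property (a) is clear. By the binomial theorem,
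\[
\nu^{*(s+1)}\ge(\nu_k+c_k\kappa_k)^{*(s+1)}\ge(s+1)c_k\,\kappa_k*\nu_{k,s}.
\]
Summing over $s$ gives
\[
\frac1{m+1}\sum_{s=0}^m\nu^{*s}\ge\frac{c_km}4\,\kappa_k*\beta_k\ge\frac{(\sqrt q-1)b}4\,\kappa_k*\beta_k ,
\]
which proves (b).
\end{proof}

\subsection{Sampling smooth numbers}
The next estimate is of Kahane--Salem--Zygmund type \cite[Chapter 6]{Ka}.

\begin{lemma}\label{lem:sample}
Let $M,y\ge2$ and $X\ge3$. Let $\rho$ be a probability measure on the $y$-smooth integers up to $X$, and let $a_1,a_2,\ldots$ be independent with law $\rho$. With probability at least $1-M^{-2}$, every action satisfies
\[
\max_{i\le M}\Bigl\|\sum_{j\le i}(T_{a_j}-T_\rho)\Bigr\|_{L^2\to L^2}\le C_0\sqrt{My\log(M\log X)},
\]
where $C_0$ is an absolute constant.
\end{lemma}

\begin{proof}
There are $d\le y$ primes up to $y$. Let $v(a)\in\N_0^d$ be the exponent vector of $a$, and for $z\in\T^d$ put
\[
F_i(z)=\sum_{j\le i}\Bigl(e^{2\pi\mathrm i\,v(a_j)\cdot z}-\int e^{2\pi\mathrm i\,v(a)\cdot z}\,d\rho(a)\Bigr).
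\]
The commuting isometries $T_p$ extend to commuting unitaries on a larger Hilbert space \cite[Proposition I.6.2]{SF}. By the spectral theorem, the $i$th operator norm is at most $\sup|F_i|$.

Put $L=M\log X\ge2$. The coordinates of $v(a)$ have sum at most $\log_2X$, so $F_i$ is $19L$-Lipschitz for the maximum metric. Hence $\sup|F_i|$ exceeds the maximum of $|F_i|$ on the grid of mesh $1/\lceil L\rceil$ by at most $19$. This grid has at most $L^{2y}$ points. Hoeffding's inequality for the real and imaginary parts gives $\mathbb P(|F_i(z)|>u)\le4e^{-u^2/(4M)}$. Take $u^2=20My\log L$. The union bound over $i$ and the grid is at most $4ML^{-3y}\le M^{-2}$.
\end{proof}

\begin{lemma}\label{lem:compare}
Fix an action and positive integers $\xi_n$, with repetitions allowed.
\begin{enumerate}
\item[\textup{(a)}] Suppose that $\lambda_n=\xi_n$ outside a set $D$ with $\sum_{n\in D}1/n<\infty$. Then, for $g\in L^1$, we have $\frac1N\sum_{n\le N}(T_{\lambda_n}-T_{\xi_n})g\to0$ a.e.
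\item[\textup{(b)}] Let $\pi_n$ be probability measures with $\|\sum_{n\le N}(T_{\xi_n}-T_{\pi_n})\|_{L^2\to L^2}=O(N^{9/10})$. Then, for $g\in L^\infty$, we have $\frac1N\sum_{n\le N}(T_{\xi_n}-T_{\pi_n})g\to0$ a.e.
\end{enumerate}
\end{lemma}

\begin{proof}
In (a), the series $\sum_{n\in D}n^{-1}(|T_{\lambda_n}g|+|T_{\xi_n}g|)$ has finite integral, and Kronecker's lemma applies. In (b), call the average $E_N$. We have $\sum_l\|E_{l^6}\|_2^2<\infty$, so $E_{l^6}\to0$ a.e. Moreover $|E_N-E_{l^6}|=O(\|g\|_\infty/l)$ for $l^6\le N<(l+1)^6$.
\end{proof}

\section{Khinchin sequences with prescribed growth}\label{sec:realize}

\begin{proof}[Proof of Theorem \ref{thm:realize}]
Fix $A>1$ with $(1+\delta)(1-1/A)>1+\delta/2$, and put
\[
y_k=(\log N_{k+1})^A,\qquad r_k=\lfloor(\log N_k)^{1/4}\rfloor,\qquad R_k=r_k^2 .
\]
We take $k_0$ so large that $r_k\ge2$, and that the hypotheses and all the estimates below hold, for $k\ge k_0$.

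\emph{Step 1. The measures.} Write $u=\log N_{k+1}$ and $m=\lfloor(1+\delta)u/\log y_k\rfloor$. A product of $m$ distinct odd primes up to $y_k$ is at most $e^{(1+\delta)u}\le\exp(q^k)$. By Chebyshev's estimate and the bound $\binom nm\ge(n/m)^m$, the number of these products is at least
\[
(c_1y_k/u)^m=\exp\bigl((1+\delta)(1-1/A-o(1))u\bigr)\ge N_{k+1}^{1+\delta/2},
\]
where $c_1>0$ is absolute. Multiply each product by the power of $2$ that moves it into $[\exp(q^k),2\exp(q^k))$. The resulting integers are distinct. Let $\kappa_k^0$ be the uniform measure on them, and put
\[
\kappa_k=\kappa_k^0*U_{r_k,R_k}*\tfrac12\bigl([1]+[2^{R_k}]\bigr)\quad(k\ge k_0),\qquad\kappa_k=[1]\quad(k<k_0).
\]
The last two factors live on integers whose logarithm is $O(r_k^3\log r_k)=o(q^k)$. So Lemma \ref{lem:absorb} applies with $\eta=(q-1)/2$, and yields $\beta_k$, $\nu$ and $C$. Define
\[
\rho_k=\kappa_k^0*U_{r_k,R_k}*\beta_k .
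\]
For $k\ge k_0$ and $0\le j<R_k$, the measure $[2^j]*\rho_k$ has three properties.
\begin{enumerate}
\item[(P1)] It is supported on $y_k$-smooth integers $a$ with $q^k\le\log a<q^{k+1}$.
\item[(P2)] Its atoms have mass at most $N_{k+1}^{-1-\delta/2}$.
\item[(P3)] It is bounded above by $2\kappa_k*\beta_k$.
\end{enumerate}
Indeed, (P1) follows from Lemma \ref{lem:absorb}(a), since $y_k$ is nondecreasing. Convolution with a probability measure does not increase the largest atom, which gives (P2). For (P3), note that $[2^j]*U_{r_k,R_k}\le([1]+[2^{R_k}])*U_{r_k,R_k}$.

\emph{Step 2. The random sequence.} Divide each block $(N_k,N_{k+1}]$, $k\ge k_0$, into stages by cutting it at the points $N_kr_k^i$ for which $i\ge1$ and $N_kr_k^{i+1}\le N_{k+1}$. List all the stages as $(M_s,M_{s+1}]$, $s\ge1$, and let $k=k(s)$ be the block containing stage $s$. Then
\begin{equation}\label{eq:ratio}
2\le\min(r_k,N_{k+1}/N_k)\le M_{s+1}/M_s<R_k .
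\end{equation}
Choose independent random integers $a_{s,i}$, for $s\ge1$ and $1\le i\le M_s$, where $a_{s,i}$ has law $\rho_{k(s)}$. Put $\xi_n=n$ for $n\le M_1$, and
\[
\xi_n=2^ja_{s,i}\qquad\text{if }n=(j+1)M_s+i\le M_{s+1},\quad j\ge0,\quad1\le i\le M_s .
\]
Thus stage $s$ runs through its sample $J_s=\lceil M_{s+1}/M_s\rceil-1<R_k$ times, doubling it after each run. The last run may be incomplete. Let $\pi_n$ be the law of $\xi_n$.

We have $y_k\le(2\log M_s)^A$ and $k=O(\log M_s)$. By Lemma \ref{lem:sample} and the Borel--Cantelli lemma, almost surely there is $s_0$ such that, for every action,
\begin{equation}\label{eq:fourier}
\max_{i\le M_s}\Bigl\|\sum_{l\le i}(T_{a_{s,l}}-T_{\rho_k})\Bigr\|_{L^2\to L^2}^2\le M_s(\log M_s)^{A+2}\qquad(s\ge s_0).
\end{equation}

Let $D$ be the set of $n$ for which $\xi_n$ equals an earlier term. Two terms are either independent, or are distinct because they come from the same $a_{s,i}$. So (P2) gives $\mathbb P(n\in D)\le nN_{k+1}^{-1-\delta/2}$ for $n$ in block $k$. Hence
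\[
\mathbb E\sum_{n\in D}\frac1n\le\sum_{k\ge k_0}N_{k+1}^{-\delta/2}<\infty .
\]
From now on we fix a realization satisfying \eqref{eq:fourier} and $\sum_{n\in D}1/n<\infty$. We also fix an action and write $A_Ng=\frac1N\sum_{n\le N}T_{\xi_n}g$.

\emph{Step 3. The maximal estimate.} Let $g\ge0$ be integrable. Put $\omega_s=M_s^{-1}\sum_i[a_{s,i}]$ and
\[
G_sg=\max_{1\le J\le J_s}\frac1J\sum_{j=0}^{J-1}T_2^jT_{\omega_s}g .
\]
For $M_s<N\le M_{s+1}$, the indices in $(M_s,N]$ meet $J=\lceil N/M_s\rceil-1$ runs, and $JM_s\le N$. Thus $\sum_{M_s<n\le N}T_{\xi_n}g\le NG_sg$. Summing over the stages and using $M_{s+1}\ge2M_s$, we get
\begin{equation}\label{eq:limsup}
\limsup_{N\to\infty}A_Ng\le3\sup_{s\ge s_0}G_sg\qquad\text{a.e.}
\end{equation}

Put $h_s=M_s/(\log M_s)^{A+2}$. After increasing $s_0$, we have $h_{s+1}\ge\frac32h_s$ and $\sqrt{M_s}\le h_s\le M_s$ for $s\ge s_0$. For these $s$ write $g=g_s^++g_s^0+g_s^-$, where the three terms are the restrictions of $g$ to $\{g>M_{s+1}\}$, $\{h_s<g\le M_{s+1}\}$ and $\{g\le h_s\}$.

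The operator $G_s$ involves at most $J_sM_s\le M_{s+1}$ maps. Therefore
\[
\sum_s\sigma\{G_sg_s^+>0\}\le\sum_sM_{s+1}\sigma\{g>M_{s+1}\}\le2\|g\|_1 .
\]
Next, $G_sg_s^0\le H_{[2]}(T_{\omega_s}g_s^0)$. So \eqref{eq:hopf} gives
\[
\sum_s\sigma\{G_sg_s^0>1\}\le\int g\,W(g)\,d\sigma,\qquad
W(v):=\#\{s\ge s_0:h_s<v\le M_{s+1}\}.
\]
Finally, put $e_s=(T_{\omega_s}-T_{\rho_k})g_s^-$. By (P3) and Lemma \ref{lem:absorb}(b),
\[
G_sg_s^-\le2CH_\nu g+H_{[2]}e_s .
\]
By \eqref{eq:fourier} we have $\|e_s\|_2^2\le h_s^{-1}\|g_s^-\|_2^2$. Hence
\[
\sum_s\sigma\{H_{[2]}e_s>1\}\le4\int g^2\sum_{s:\,h_s\ge g}\frac1{h_s}\,d\sigma\le12\|g\|_1 .
\]
Combining these bounds with \eqref{eq:limsup} and $\sigma\{H_\nu g>1\}\le\|g\|_1$, we obtain
\begin{equation}\label{eq:weak}
\sigma\Bigl\{\limsup_NA_Ng>6C+6\Bigr\}\le\int g\,(15+W(g))\,d\sigma .
\end{equation}

All the indices $s$ counted by $W(v)$, except possibly the smallest, satisfy
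\[
v\le M_s\le v(2\log v)^{A+2}.
\]
Here the upper bound comes from $h_s<v$ and $M_s\le h_s^2$. Since the $M_s$ at least double, $W(v)=O(\log\log(e^e+v))$. Under the additional hypothesis of the theorem, \eqref{eq:ratio} gives $M_{s+1}/M_s\ge(\log M_s)^{c'}$ for some $c'>0$ and all large $s$, and then $W(v)=O(1)$.

Let $\Phi(v)=v\log\log(e^e+v)$ in general, and $\Phi(v)=v$ under the additional hypothesis. Applying \eqref{eq:weak} to $|g|/t$ gives a constant $C_1$ such that
\begin{equation}\label{eq:orlicz}
\sigma\Bigl\{\limsup_N|A_Ng|>C_1t\Bigr\}\le C_1\int\Phi(|g|/t)\,d\sigma\qquad(g\in L^1,\ t>0).
\end{equation}

\emph{Step 4. Convergence.} The first $N$ indices meet $O(\log N)$ stages, each with $O(\log N)$ runs. By \eqref{eq:fourier},
\[
\Bigl\|\sum_{n\le N}(T_{\xi_n}-T_{\pi_n})\Bigr\|_{L^2\to L^2}=O\bigl(N^{1/2}(\log N)^{A/2+3}\bigr).
\]
For $g=\varphi-T_p\varphi$ with $\varphi$ bounded, \eqref{eq:box} gives $\|T_{\pi_n}g\|_\infty\to0$. Lemma \ref{lem:compare}(b) then gives $A_Ng\to0=\bar g$ a.e. Invariant functions are fixed by $A_N$. So $A_Ng\to\bar g$ a.e. for all $g\in\mathcal G$.

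Now let $\int\Phi(|g|)\,d\sigma<\infty$. Choose $g_l\in\mathcal G$ within $1/l$ of $g\one_{\{|g|\le l\}}$ in $L^2$. The function $\Phi$ is increasing, $\Phi(2v)=O(\Phi(v))$ and $\Phi(v)=O(v+v^2)$. Hence $g_l\to g$ in $L^1$, and $\int\Phi(|g-g_l|/t)\,d\sigma\to0$ for every $t>0$. We have
\[
\limsup_N|A_Ng-\bar g|\le\limsup_N|A_N(g-g_l)|+|\bar g-\bar g_l|\qquad\text{a.e.}
\]
By \eqref{eq:orlicz}, the right side tends to $0$ in measure as $l\to\infty$. Thus $A_Ng\to\bar g$ a.e.

\emph{Step 5. Removing repetitions.} The window $[\exp(q^k),\exp(q^{k+1}))$ contains more than $2N_{k+1}$ integers. So the terms $\xi_n$ of block $k$ with $n\in D$ can be replaced by distinct integers of this window that are not values of $\xi$. The resulting sequence $\Lambda$ has distinct terms, increases by blocks, and obeys the required bounds. By Lemma \ref{lem:compare}(a), its averages have the same limits as $A_N$.
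\end{proof}

\section{Khinchin permutations of the positive integers}\label{sec:perm}

We may assume $0<\varepsilon\le1/2$. Choose $1<q<2$ and $0<\delta<1$ with $q^2/(1-\delta)\le1+\varepsilon/2$, and let $N_k=\lfloor\exp((1-\delta)q^{k-1})\rfloor$. All the hypotheses of Theorem \ref{thm:realize} hold, including the additional one. For $n$ in block $k$ we have $(1-\delta)q^{k-1}\le\log n\le(1-\delta)q^k$. We thus obtain distinct integers $\lambda_n^0$, universally good for $L^1$, with
\begin{equation}\label{eq:base}
n^{1+\delta}\le\lambda_n^0\le n^{1+\varepsilon/2}\qquad(n>n_0).
\end{equation}

\subsection{Proof of Theorem \ref{thm:main}(ii): Filling the gaps}

\begin{lemma}\label{lem:fill}
Let $\xi_n$ be positive integers with $\xi_n>n$ for all large $n$. Let $D_0$ be the set of $n$ for which $\xi_n$ equals an earlier term, and assume $\sum_{n\in D_0}1/n<\infty$. Then there are a permutation $\Lambda$ of $\N$ and a set $D$ with $\sum_{n\in D}1/n<\infty$ such that $\lambda_n=\xi_n$ for $n\notin D$, $\lambda_n\le n$ for $n\in D$, and $\lambda_n\ge n/(\log n)^2$ for all large $n$.
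\end{lemma}

\begin{proof}
Let $D=D_0\cup\{n:\xi_n\le n\}\cup\{\lfloor j(\log j)^{3/2}\rfloor:j\ge3\}$. Put $\lambda_n=\xi_n$ for $n\notin D$. For $n\in D$, let $\lambda_n$ be the least positive integer different from $\lambda_1,\ldots,\lambda_{n-1}$; it is at most $n$.

If $n\notin D$, then $\xi_n$ exceeds $n$ and differs from all earlier $\xi_m$, so it has not been used. Hence $\Lambda$ is injective. By induction, the value chosen at the $j$th element of $D$ is at least $j$, and after this choice all of $1,\ldots,j$ have been used. So $\Lambda$ is surjective, and $\lambda_n\ge\#(D\cap[1,n])\ge n/(\log n)^2$ for large $n\in D$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}\textup{(ii)}]
Apply Lemma \ref{lem:fill} to $\xi_n=\lambda_n^0$. The bounds follow from \eqref{eq:base}, and convergence follows from Lemma \ref{lem:compare}(a).
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}(iii): Almost linear growth infinitely often}

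\begin{proof}
We replace widely spaced segments of $(\lambda_n^0)$ by samples from a dense set of integers.

\emph{Step 1. The measures.} The number of integers in $(x/2,x]$ with a prime factor greater than $\sqrt x$ is at most
\[
\sum_{\sqrt x<p\le x}\Bigl(\frac x{2p}+1\Bigr)=(\log2+o(1))\frac x2 ,
\]
by the estimates of Mertens and Chebyshev. So a positive proportion of the integers in $(x/2,x]$ are $\sqrt x$-smooth.

We use Lemma \ref{lem:absorb} with $q=2$ and $\eta=\infty$. By part (a) of that lemma, $\kappa_i$ can be chosen after $\beta_i$ is known. Let $B_i$ be the largest point of the support of $U_{i,i}*\beta_i$. Take a large integer $x_i$, let $\kappa_i^0$ be the uniform measure on the $\sqrt{x_i}$-smooth integers in $(x_i/2,x_i]$, and put
\[
\kappa_i=\kappa_i^0*U_{i,i},\qquad\rho_i=\kappa_i*\beta_i,\qquad
P_i=\lfloor x_i^{1/(1+\varepsilon/2)}\rfloor,\qquad Q_i=\lfloor x_i/(2i^2)\rfloor .
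\]
With $B_0=x_0=Q_0=0$, we choose $x_i$ so large that
\begin{gather*}
x_i\ge\max\bigl(B_i^2,\,B_{i-1}x_{i-1},\,\lambda_1^0,\ldots,\lambda^0_{n_0}\bigr),\qquad
\max(n_0,2Q_{i-1})<P_i<Q_i,\\
B_ix_i\le\min\bigl(P_i^{1+\varepsilon},\,Q_iw(Q_i)\bigr),\qquad
(B_ix_i)^{1/(1+\delta)}\le x_i/i^2 .
\end{gather*}
The measure $\rho_i$ lives on $\sqrt{x_i}$-smooth integers in $(x_i/2,B_ix_i]$, and its atoms have mass $O(1/x_i)$ uniformly in $i$.

For every action, $T_{\rho_i}g\to\bar g$ a.e. when $g\in\mathcal G$, by \eqref{eq:box}. Lemma \ref{lem:absorb}(b) and \eqref{eq:hopf} extend this convergence to all $g\in L^1$.

\emph{Step 2. The sequence.} For $P_i<n\le Q_i$, choose the $\xi_n$ independently with law $\rho_i$. For all other $n$ put $\xi_n=\lambda_n^0$. Let $\pi_n$ be the law of $\xi_n$. By \eqref{eq:base} and the choice of $x_i$,
\begin{equation}\label{eq:xi}
n<\xi_n\le n^{1+\varepsilon}\quad\text{for large }n,\qquad
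\max_{n\le Q_i}\xi_n\le B_ix_i\le Q_iw(Q_i).
\end{equation}

We check that the set $D_0$ of Lemma \ref{lem:fill} has $\mathbb E\sum_{n\in D_0}1/n<\infty$. An index $n\in(P_i,Q_i]$ lies in $D_0$ with probability $O(n/x_i)$, so these indices contribute $O(i^{-2})$. Any other index $n\in D_0$ repeats a sample from some segment $i$, and then $n>Q_i$ and $\lambda_n^0\le B_ix_i$. By \eqref{eq:base} there are $O(x_i/i^2)$ such indices, and each repeats one of these samples with probability $O(Q_i/x_i)$. They also contribute $O(i^{-2})$.

For $P_i<N\le Q_i$ we have $x_i\le N^{5/4}$. Apply Lemma \ref{lem:sample} with $M=N$, $y=\sqrt{x_i}$ and $X=B_ix_i\le N^2$. Almost surely, for all large such $N$ and all actions,
\[
\Bigl\|\sum_{P_i<n\le N}(T_{\xi_n}-T_{\rho_i})\Bigr\|_{L^2\to L^2}=O\bigl(N^{13/16}\sqrt{\log N}\bigr).
\]
Since the $Q_i$ at least double, the hypothesis of Lemma \ref{lem:compare}(b) follows. Fix a realization with this property and with $\sum_{n\in D_0}1/n<\infty$.

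\emph{Step 3. Convergence.} Let $g$ be bounded, and consider $\sum_{n\le N}(T_{\pi_n}g-\bar g)$. By Step 1, the sampled indices contribute $o(N)$ a.e. Put $S(M)=\sum_{n\le M}(T_{\lambda_n^0}g-\bar g)$, which is $o(M)$ a.e. The other indices contribute a signed sum of values of $S$, taken at the points $P_i,Q_i\le N$ and possibly at $N$. These points grow geometrically, so this contribution is also $o(N)$ a.e. Lemma \ref{lem:compare}(b) now gives $\frac1N\sum_{n\le N}T_{\xi_n}g\to\bar g$ a.e.

Finally, apply Lemma \ref{lem:fill}. By Lemma \ref{lem:compare}(a), the resulting permutation is universally good for $L^\infty$. By \eqref{eq:xi}, it satisfies $\lambda_n\le n^{1+\varepsilon}$ for large $n$ and $\lambda^*_{Q_i}\le Q_iw(Q_i)$ for every $i$.
\end{proof}

\end{document}
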